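\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\ind}{\mathbf 1}

\title{Barrier laws for bootstrap percolation on the hypercube\\
with a growing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study $r$-neighbor bootstrap percolation on the hypercube $Q_d$ when
$r$ grows with $d$. Seeds are independent, with density $p$ bounded away
from one. Let $R$ be the largest threshold at which they activate the whole
cube, and let $\rho$ be the largest $r$ such that
$\Pp(y+\Bin(d-y,p)\ge r)\ge y/d$ for every $y$. We prove that, with high
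probability, $|R-\rho|\le d^{o(1)}$ at every density, and
\[
R=\rho+O(\log\log d)\qquad\text{if }dp=O(\log d).
\]
The last error has the best possible uniform order. It follows that the
critical probability satisfies
\[
p_c(d,r)\sim\frac{xr}{d},\qquad x-1-\log x=\frac{\log d}{r},\quad 0<x<1,
\]
whenever $\sqrt{\log d\log\log d}\ll r\le d$. For the majority rule we
show that $p_c$ is within $d^{-1+o(1)}$ of the critical probability of the
$d$-regular tree, and that
\[
p_c(d,\lceil d/2\rceil)=\frac12-\frac12\sqrt{\frac{\log d}{d}}
-\frac{2-\log(2\pi)+o(1)}{4\sqrt{d\log d}}.
\]
This determines the correction left open by Balogh, Bollob\'as and Morris
in 2009. The proof compares the cube with a tree only up to a short horizon.
The rare places where the comparison fails are confined by a separate
argument.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and contribution}
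Two mechanisms can activate a hypercube. In the first, the active density
rises everywhere at once, as it does on a regular tree, and a deterministic
response barrier decides the outcome. In the second, an exceptional region
appears at one of $2^d$ possible locations and invades the rest. At threshold
two the second mechanism wins by a superpolynomial factor in the seed
density. We show that the first takes over when the threshold exceeds the
scale $\log\log d$.

The difficulty is that the cube has far more vertices than a local estimate
can pay for. An exploration behaves like a tree exploration while it is
short, but a short exploration fails with probability much larger than
$2^{-d}$. Failures therefore occur. We prove that they can all be enclosed
in a set from which any outside vertex receives very little help.

\subsection{Related work and contribution}
The response barrier of the regular tree goes back to Chalupa, Leath and
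Reich \cite{clr}; see also \cite{bpp}. Balogh and Pittel showed that it
governs random regular graphs of fixed degree \cite{bp}. On the hypercube,
Balogh and Bollob\'as proved $p_c(d,2)=\Theta(d^{-2}2^{-2\sqrt d})$
\cite{bb}. Balogh, Bollob\'as and Morris found the constant, and posed the
problem of determining the critical probability on grids when dimension
and threshold vary arbitrarily \cite{bbm2}.

For the majority rule the same authors considered
\begin{equation}\label{eq:bbm}
p=\frac12-\frac12\sqrt{\frac{\log d}{d}}
+\frac{\gamma\log\log d}{\sqrt{d\log d}}.
\end{equation}
They proved that full activation is unlikely for $\gamma\le-2$ and likely
for $\gamma>1/2$ \cite{bbm1}. Collares, Erde, Geisler and Kang carried this
analysis to other high-dimensional graphs \cite{cegk}. The closest recent
work is that of Zhu, who obtains $p_c(d,r)$ for $r=d^{a+o(1)}$ with fixed
$0<a<1$ \cite{zhu}. Koval and Peres study the majority rule on boxes $[n]^d$
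and find the tower-sized side lengths at which the critical density passes
from one half to zero \cite{kp}.

The contribution here has three parts. First-order asymptotics of $p_c$ are
extended from polynomial thresholds to all
$r\gg\sqrt{\log d\log\log d}$. The scale at which the barrier law for $R$
begins is identified as $\log\log d$. For the majority rule, the critical
value in~\eqref{eq:bbm} is shown to be $\gamma=0$, the next constant is
computed, and $p_c$ is located to within $d^{-1+o(1)}$.

Our choice of center follows Rodionov's analysis of ignition on near-regular simple
graphs \cite{rod}. That paper centers at the exact response barrier and
transfers only a capped exploration from a simpler model. It tunes the cap
so that a separate late estimate can absorb an exponential loss, namely the
cost of conditioning on simplicity. In our setting the simpler model is the
tree and the loss is the volume $2^d$. Our argument resembles this scheme but uses none of the
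estimates of \cite{rod}.

Several devices also have antecedents. Intermediate-size witnesses and the
merging of nearby regions are due to Aizenman and Lebowitz \cite{al}.
Removing exceptional seeds is related to the deletion method \cite{jr}.
Lemma~\ref{lem:volume} combines the polynomial method of Hambardzumyan,
Hatami and Qian \cite{hhq}, which followed Morrison and Noel \cite{mn}, with
a closure count in the spirit of Nie and Wang \cite{nw}. Spending a little
threshold at each round, and amplifying probabilities on Hamming spheres,
come from \cite{bbm1}. The iteration from independent marks in
Section~\ref{sec:dense} is related to the endogeny problem for tree
recursions \cite{ab}.

\paragraph{Scope and route of proof.}
For $\log\log d\ll r=O(\sqrt{\log d\log\log d})$ we determine
$\log(dp_c)$ asymptotically, but not $p_c$ itself. No asymptotic formula is
claimed for $r=O(\log\log d)$, and no limit law inside the critical window
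is claimed. Section~\ref{sec:model} contains the statements, and
Section~\ref{sec:tools} the common estimates. Section~\ref{sec:ignite}
bounds $R$ from below. Sections~\ref{sec:late}--\ref{sec:dense} bound it
from above. Section~\ref{sec:pc} passes to critical probabilities, and
Section~\ref{sec:limit} shows that the scale $\log\log d$ is necessary.

\section{Model and the regime statements}\label{sec:model}
The vertex set of $Q_d$ is $\{0,1\}^d$, with addition modulo two. The
neighbors of $v$ are $v+e_i$ for $1\le i\le d$, and they form the set
$\Gamma(v)$. For $A\subseteq Q_d$, let $[A]_r$ be the smallest set containing
$A$ such that each outside vertex has fewer than $r$ neighbors in it. This
is the final active set when vertices with at least $r$ active neighbors
are activated repeatedly.

Let $A$ contain each vertex independently with probability $p$, and put
\[
R=\max\{0\le r\le d:[A]_r=Q_d\},\qquad
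p_c(d,r)=\inf\{p:\Pp(R\ge r)\ge1/2\}.
\]
Fix $p_0<1$, assume $0<p\le p_0$, and write $\lambda=dp$. Throughout, $d$ is
sufficiently large. Constants may depend on $p_0$ and on any parameter
declared fixed. The phrase \emph{with high probability} (whp) refers to
$d\to\infty$ and is uniform over the stated range of $p$.

If $y$ specified neighbors of a vertex are active and the others are active
only when seeded, its response is
\[
\phi_r(y)=\Pp(y+\Bin(d-y,p)\ge r),\qquad y=0,\ldots,d.
\]
This function increases with $y$ and decreases with $r$. The barrier center is
\begin{equation}\label{eq:rho}
\rho=\max\{1\le r\le d:\ \phi_r(y)\ge y/d\text{ for all }y\}.
\end{equation}
The corresponding quantities for the $d$-regular tree are
\[
F_r(z)=\Pp(\Bin(d-1,z)\ge r),\qquad
\mathcal R_r(z)=\frac{z-F_r(z)}{1-F_r(z)},\qquad
\alpha(d,r)=\sup_{0\le z<1}\mathcal R_r(z),
\]
and $\tau=\max\{1\le r<d:p\ge\alpha(d,r)\}$. The number $\alpha(d,r)$ is
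the critical probability of the tree \cite{clr,bpp}; only its formula is
used below. Finally put
\[
I(x)=x\log(x/\lambda)-x+\lambda,
\]
and let $\sigma>\lambda$ solve $I(\sigma)=\log d$.

\begin{theorem}[S: sparse layer]\label{thm:S}
Suppose $\lambda\le\log^{15}d$, and put
$\Delta=(1+\sqrt{\lambda/\log d})\log\log d$. Then $\rho$ and $\tau$ both
equal $\sigma+O(\Delta)$, and whp
\[
|R-\rho|\le C\Delta.
\]
\end{theorem}

\begin{theorem}[D: dense layer]\label{thm:D}
Suppose $\lambda\ge\log^{15}d$, and fix $\varepsilon>0$. Then
$\tau=\rho+O(\log d)$, and whp
\[
|R-\rho|\le C\lambda^\varepsilon\log^3d.
\]
\end{theorem}

\begin{corollary}[P: critical probabilities]\label{cor:P}
Let $r\le d$ and $r/\log\log d\to\infty$. Let $x\in(0,1)$ solve
$x-1-\log x=(\log d)/r$. Then
\[
p_c(d,r)=\frac{xr}{d}\exp\left\{
O\left(\frac{\log d\log\log d}{r^2}\right)+o(1)\right\}.
\]
In particular, $p_c(d,r)\sim (r/e)\,d^{-1-1/r}$ for
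$\sqrt{\log d\log\log d}\ll r\ll\log d$, and $p_c(d,r)\sim r/d$ for
$r\gg\log d$.
\end{corollary}

\begin{corollary}[M: the majority rule]\label{cor:M}
For $r=\lceil d/2\rceil$ and every fixed $\varepsilon>0$,
\begin{align}
p_c(d,r)&=\alpha(d,r)+O(d^{-1+\varepsilon}),\label{eq:M1}\\
p_c(d,r)&=\frac12-\frac12\sqrt{\frac{\log d}{d}}
-\frac{2-\log(2\pi)+o(1)}{4\sqrt{d\log d}}.\label{eq:M2}
\end{align}
\end{corollary}

\begin{proposition}[N: nucleation]\label{prop:N}
Fix $a>0$. If $p\ge d^{-a}$, then whp $R\ge(1-o(1))\log_2\log d$.
\end{proposition}

At $p=d^{-3}$ we have $\phi_2(1)<1/d$, so $\rho=1$. Proposition~\ref{prop:N}
therefore shows that the term $\log\log d$ in Theorem~\ref{thm:S} cannot be
replaced by one of smaller order.

\section{Shared estimates and the deterministic barrier}\label{sec:tools}
\subsection{Standard inputs}
A set of $h$ vertices of $Q_d$ spans at most $\frac12h\log_2h$ edges
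\cite{hart}. Two distinct vertices have at most two common neighbors. As in
any graph of maximum degree $d$, at most $(ed)^{h-1}$ connected sets of size
$h$ contain a given vertex.

Functions of independent variables form a \emph{read-$k$ family} if each
variable is an argument of at most $k$ of them. For a nonnegative read-$k$
family, Finner's inequality states that
$\E\prod_if_i\le\prod_i(\E f_i^k)^{1/k}$ \cite{finner}; see also
\cite{glss}. Applied to exponentials, it gives the Chernoff bounds for
independent summands with the exponent divided by $k$. In particular, if
the $\xi_i\in[-1,1]$ form a read-$k$ family and $\sum_i\E\xi_i^2\le V$, then
\begin{equation}\label{eq:read}
\Pp\Big(\Big|\sum_i(\xi_i-\E\xi_i)\Big|\ge x\Big)
\le2\exp\left[-\frac{x^2}{2k(V+x)}\right].
\end{equation}
Since $\phi_\rho(1)\ge1/d$, the case $k=1$ gives
\begin{equation}\label{eq:rhoupper}
\rho\le\lambda+C(\sqrt{\lambda\log d}+\log d).
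\end{equation}

\subsection{The barrier in the two layers}
\begin{lemma}[Sparse barrier]\label{lem:sparsebarrier}
Suppose $\lambda\le\log^{15}d$, and let $s>\lambda$ solve $I(s)=\log d+4$.
Then
\[
\rho\ge\sigma-C\Delta,\qquad s\le\sigma+C\Delta,\qquad s\le2\log^{15}d.
\]
\end{lemma}
\begin{proof}
We have $I(\lambda)=I'(\lambda)=0$ and $I''(x)=1/x$. Hence
\begin{equation}\label{eq:I}
\frac{(x-\lambda)^2}{2x}\le I(x)\le\frac{(x-\lambda)^2}{2\lambda}
\qquad(x\ge\lambda),
\end{equation}
and so $\sigma-\lambda\le C(\sqrt{\lambda\log d}+\log d)$. Convexity gives
$s-\sigma\le4(\sigma-\lambda)/\log d$. This proves both bounds on $s$.

If $\sigma-\lambda<2$, then~\eqref{eq:I} forces $\sigma<3$, and the bound on
$\rho$ is trivial. Otherwise put $\delta=25\log\log d/\log d$ and
$j=\lfloor\sigma-\delta(\sigma-\lambda)\rfloor$. Then $j>\lambda$,
$j\ge\sigma-C\Delta$, and by convexity $I(j)\le\log d-25\log\log d$.
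Stirling's formula yields
\[
\phi_j(0)\ge(1+o(1))\frac{\lambda^je^{-\lambda}}{j!}
\ge cj^{-1/2}e^{-I(j)}\ge\frac jd.
\]
Thus $\phi_j(y)\ge y/d$ for $y\le j$. For $y\ge j$ we have $\phi_j(y)=1$.
Therefore $\rho\ge j$.
\end{proof}

\begin{lemma}[Dense barrier]\label{lem:densebarrier}
Suppose $\lambda\ge\log^{15}d$. Put
\[
r=\rho+1,\qquad m=\sqrt{\lambda/\log d},\qquad
b(y,j)=\Pp(y+\Bin(d-y,p)=j),
\]
and let $y_*$ be the least $y$ with $\phi_r(y)<y/d$. Then
\[
y_*+|r-\lambda|=O(m\log d),\qquad d\phi_r(y_*)=y_*+O(1).
\]
For some $\beta=O(1/d)$, and all integers $y\ge0$ and $j$ with
$|y-y_*|\le m$ and $|j-r|\le m$,
\begin{equation}\label{eq:window}
b(y,j)\asymp\frac1d,\qquad
\phi_r(y)=\phi_r(y_*)+\beta(y-y_*)+O\left(\frac{(y-y_*)^2}{dm}\right).
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:rhoupper}, $r\le\lambda+Cm\log d<d$. So $y_*$ exists, and
$y_*\ge1$. The variable $y+\Bin(d-y,p)$ has mean $\lambda+(1-p)y$.
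By~\eqref{eq:read}, $\phi_r(y)\ge1-1/d$ once $y\ge C'm\log d$. Also
$\phi_r(d)=1$. Hence $y_*=O(m\log d)$. Now $\phi_r(y_*)=o(1)$, and
Chebyshev's inequality gives $r\ge\lambda-2\sqrt\lambda$. By minimality,
\begin{equation}\label{eq:first}
(y_*-1)/d\le\phi_r(y_*-1)\le\phi_r(y_*)<y_*/d.
\end{equation}

Throughout the window in the statement, both ratios
\[
\frac{b(y+1,j)}{b(y,j)}=\frac{j-y}{(d-y)p},\qquad
\frac{b(y,j+1)}{b(y,j)}=\frac{(d-j)p}{(j+1-y)(1-p)}
\]
are $1+O(1/m)$. All values of $b$ there are therefore comparable.
Conditioning on one Bernoulli variable gives
\begin{equation}\label{eq:increment}
\phi_r(y)-\phi_r(y-1)=(1-p)b(y,r).
\end{equation}
With~\eqref{eq:first}, this shows $b(y_*,r)=O(1/d)$. In the other direction,
the definition of $\rho$ gives
\[
1/d\le\phi_\rho(y_*+1)-\phi_r(y_*)=b(y_*+1,r-1)+(1-p)b(y_*+1,r).
\]
Thus $b\asymp1/d$ in the window. Summing~\eqref{eq:increment} and using the
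first ratio proves the expansion, with $\beta=(1-p)b(y_*,r)$.
\end{proof}

\section{The geodesic exploration and ignition}\label{sec:ignite}
The barrier condition is an affine lower bound on the response. It can
therefore be averaged over dependent descendants, provided that they are
independent of the seeds adjacent to their parent.

\begin{proposition}\label{prop:ignite}
Whp $R\ge\rho-C(1+\sqrt{p\log d})$.
\end{proposition}
\begin{proof}
Let $C_0$ be a large constant, and put
\[
g=\lceil C_0(1+\sqrt{p\log d})\rceil,\quad r=\rho-g,\quad n=d-g,\quad
T=\lfloor\sqrt d\rfloor,\quad \eta=(1-p_0)/2.
\]
We may assume $r\ge1$. For $0\le y\le n$,
\begin{equation}\label{eq:affine}
\Pp(y+\Bin(n-y,p)\ge r)=\phi_\rho(y+g)\ge(y+g)/d.
\end{equation}

\emph{Passage through the bottleneck.}
Let $U$ be a subcube of codimension at most four, and let $v_0\in U$.
Consider paths $\pi=(v_0,\ldots,v_j)$ in $U$ with $j\le T$ and no repeated
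direction. For each path fix a set $J_\pi$ of $n$ directions of $U$ that
omits the last two directions of $\pi$, or all of them if $j<2$.

Define events $E_\pi$ by downward induction on $j$. For $j=T$ the event is
empty. For $j<T$, call $i\in J_\pi$ successful if $v_j+e_i\in A$, or if $i$
is unused by $\pi$ and the event of the extended path $\pi i$ occurs. Let
$E_\pi$ be the event that at least $r$ directions are successful. By
induction it implies $v_j\in[A]_r$.

The events $E_{\pi i}$ inspect neither $v_j$ nor any neighbor of $v_j$.
Indeed, after $a\ge1$ further steps a path is at distance $a$ from $v_j$,
and it inspects vertices at distance $a\pm1$. It could reach distance zero
or one only for $a\le2$, by reversing one of its last two steps. Those
directions are omitted.

Given that $Y$ of the events $E_{\pi i}$ with $i\in J_\pi$ occur, the number
of successful directions is therefore distributed as $Y+\Bin(n-Y,p)$.
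Let $q_j$ be the minimum of $\Pp(E_\pi)$ over paths of length $j$.
Averaging~\eqref{eq:affine} gives
\[
q_j\ge\frac{g+(n-T)q_{j+1}}d\ge\frac gd+\Big(1-\frac{2T}d\Big)q_{j+1}.
\]
Consequently $q_0\ge(gT/d)(1-2T/d)^T\ge g/(8\sqrt d)$. Write $E(v_0,U)$ for
the event of the trivial path. It depends only on vertices of
$U\setminus\{v_0\}$ within distance $T$ of $v_0$.

\emph{Amplification.}
Let $U$ have codimension three, let $v\in U$, and fix $n$ directions of $U$.
For each such direction $i$, let $U_i$ be the half of $U$ whose $i$th
coordinate differs from that of $v$. The events $E(v+e_i,U_i)$ form a
read-$(T+1)$ family, and none depends on a neighbor of $v$. The number $Y$
that occur has mean at least $g\sqrt d/9$. By~\eqref{eq:read},
\[
\Pp(Y<g\sqrt d/18)\le2e^{-g/120}.
\]
Let $G(v,U)$ be the event that at least $r$ of these directions have
$v+e_i\in A$ or satisfy $E(v+e_i,U_i)$. Given $Y\ge g\sqrt d/18$, their
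number has variance at most $\lambda$ and mean at least
$\lambda-g+(1-p_0)g\sqrt d/18$. For large $C_0$, \eqref{eq:rhoupper} shows
that this mean exceeds $r$ by at least $\sqrt{\lambda\log d}$.
Chebyshev's inequality now gives
\[
\Pp(G(v,U)^c)\le2e^{-C_0/120}+1/\log d\le\eta^3/2.
\]
The event $G(v,U)$ implies $v\in[A]_r$. It depends only on vertices of $U$
within distance $T+1$ of $v$.

\emph{Terminal passage.}
By~\eqref{eq:rhoupper}, each vertex outside $[A]_r$ has at least $\eta d+2$
neighbors outside $[A]_r$. If $v\notin[A]_r$, then at least
$\eta^3\binom d3$ vertices $x$ at distance three from $v$ are also outside
$[A]_r$. For each $x$ at distance three, let $U_x$ be the subcube that
agrees with $x$ in the three coordinates where $x$ and $v$ differ. The events
$G(x,U_x)$ form a read-$\binom{T+4}3$ family, and at most
$\frac12\eta^3\binom d3$ of them fail on average. Thus~\eqref{eq:read} gives
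$\Pp(v\notin[A]_r)\le2\exp(-cd^{3/2})$. Sum over the $2^d$ vertices.
\end{proof}

\section{Late confinement of rare blocks}\label{sec:late}
This section encloses a sparse random family of seed sets. It uses the fact
that, at threshold ten, the logarithm of the volume of a closure is a small
power of the number of seeds.

\begin{lemma}[Closure volume]\label{lem:volume}
Let $Z\subseteq Q_d$ be nonempty, and put $h=10|Z|$. Then
$|[Z]_{10}|\le(h+1)^{9h^{1/9}}$.
\end{lemma}
\begin{proof}
Write $S=[Z]_{10}$. For a real polynomial $f$ of degree at most nine in $d$
variables, and for $v\in Q_d$, put
\[
f_v(z)=f\bigl(v_1(1-z),\,v_2(1-z/2),\ldots,v_d(1-z/d)\bigr).
\]
Then $\deg f_v\le9$, $f_v(0)=f(v)$, and $f_v(i)=f_{v+e_i}(i)$. If $f_x$ is
identically zero at ten neighbors $x$ of $v$, then $f_v$ has ten roots and
is identically zero. Hence the $h$ linear conditions $f_x\equiv0$ for
$x\in Z$ force $f$ to vanish on $S$. The polynomial functions of degree at
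most nine on $S$ therefore form a space of dimension at most $h$.

If $S$ projects onto all of $\{0,1\}^t$ in some $t$ coordinates, then
$\binom t9\le h$, so $t\le9h^{1/9}$. Moreover, some set of at most $h$
coordinate functions spans all coordinate functions on $S$. Projection to
these coordinates is injective on $S$. The Sauer--Shelah lemma \cite{sauer}
says that a subset of $\{0,1\}^h$ with no full projection on more than $t$
coordinates has at most $\sum_{i\le t}\binom hi\le(h+1)^t$ elements. This
proves the bound.
\end{proof}

\begin{lemma}[Confinement]\label{lem:confine}
Let $M\ge\log^2d$, and let $\mathcal Z$ be a random family of nonempty
subsets of $Q_d$. Suppose that a translation-invariant weight $w\ge0$
satisfies
\begin{equation}\label{eq:blocks}
\Pp(Z_1,\ldots,Z_t\in\mathcal Z)\le\prod_{i=1}^tw(Z_i),\qquad
\sum_{Z\ni0}w(Z)e^{|Z|/M}\le e^{-M},
\end{equation}
the first inequality holding for all distinct $Z_1,\ldots,Z_t$. Then whp
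there is a set $B\supseteq\bigcup\mathcal Z$ such that $0\notin B$ and every
vertex outside $B$ has at most $18\log\log d$ neighbors in $B$.
\end{lemma}
\begin{proof}
For a nonempty family $\mathcal C$ define its mass, weight and body by
\[
\mu(\mathcal C)=\sum_{Z\in\mathcal C}(M+|Z|/M),\qquad
w(\mathcal C)=\prod_{Z\in\mathcal C}w(Z),\qquad
B(\mathcal C)=\Big[\bigcup\mathcal C\Big]_{10}.
\]
Its union has at most $\mu(\mathcal C)^2$ vertices. Since $2/9<1/4$ and
$\mu(\mathcal C)\ge M\to\infty$, Lemma~\ref{lem:volume} gives
\begin{equation}\label{eq:body}
|B(\mathcal C)|\le\exp(\mu(\mathcal C)^{1/4}).
\end{equation}
Say that $\mathcal C$ has class $j\ge0$ if
$M^{2^j}\le\mu(\mathcal C)<M^{2^{j+1}}$. Define \emph{clusters} recursively,
without reference to $\mathcal Z$. A family with one member is a cluster.
So is the union of two clusters that have no common member, have the same
class, and have bodies at distance at most two.

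Put $a(\mathcal C)=w(\mathcal C)\exp(\mu(\mathcal C)^{3/4})$. We claim that
\begin{equation}\label{eq:clustersum}
2^{-d}\sum_{\mathcal C\text{ a cluster}}a(\mathcal C)\le\tfrac12.
\end{equation}
Let $\Sigma_t$ be the left side restricted to clusters with at most $t$
members. Translation invariance and~\eqref{eq:blocks} give $\Sigma_1\le1/4$.
Suppose $\mathcal C$ is formed from $\mathcal C_1$ and $\mathcal C_2$, with
masses $\mu_1\le\mu_2<\mu_1^2$ and bodies $B_1,B_2$. By concavity,
\eqref{eq:body}, and $\mu_1\ge\log^2d$,
\[
(\mu_1+\mu_2)^{3/4}\le\mu_1^{3/4}+\mu_2^{3/4}-\tfrac14\mu_1^{3/4},\qquad
d^2|B_1||B_2|\le\exp(4\mu_1^{1/2}).
\]
Therefore
\[
a(\mathcal C)\le\frac{a(\mathcal C_1)a(\mathcal C_2)}{d^2|B_1||B_2|}.
\]
Sum the right side over all ordered pairs of clusters that have at most $t$
members each and bodies within distance two. Average the second cluster over
its $2^d$ translates. At most $d^2|B_1||B_2|$ translates of $B_2$ are within
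distance two of $B_1$. It follows that $\Sigma_{t+1}\le\Sigma_1+\Sigma_t^2$,
and induction proves~\eqref{eq:clustersum}.

By~\eqref{eq:clustersum}, the probability that $\mathcal Z$ contains a
cluster of mass at least $d^2$ is at most $2^d\exp(-d^{3/2})$. The
probability that it contains a cluster whose body covers $0$ is at most
\[
2^{-d}\sum_{\mathcal C}w(\mathcal C)|B(\mathcal C)|
\le\exp(M^{1/4}-M^{3/4})=o(1).
\]
Assume that neither event occurs. Start with the one-member subfamilies of
$\mathcal Z$, and merge by the defining rule for as long as possible. Let $B$
be the union of the final bodies. At most $2\log\log d$ classes are present.
Within a class, distinct final clusters have bodies at distance at least
three. A vertex outside $B$ is thus adjacent to at most one body of each
class, and it has at most nine neighbors in that body.
\end{proof}

\section{A tunable horizon and the sparse layer}\label{sec:sparse}
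Assume $\lambda\le\log^{15}d$, and let $s$ be as in
Lemma~\ref{lem:sparsebarrier}. We prove that whp
\begin{equation}\label{eq:sparseupper}
R\le s+C\log\log d.
\end{equation}
Put
\[
M=\lceil\log^{16}d\rceil,\qquad k_0=\lceil5\log_2M\rceil,\qquad
r_0=\lceil s\rceil+k_0,\qquad u=s/\lambda.
\]
The horizon $M$ is large enough for Lemma~\ref{lem:confine}. It is small
enough that cycles in an exploration supply only $k_0=O(\log\log d)$ units
of threshold per vertex.

We may assume $s\ge4k_0$. Otherwise increase $p$ until $s=4k_0$; this can
only increase $R$, and it keeps $\lambda<4k_0$. The equation for $s$ gives
$\log u\le1+(\log d+4)/s$. Together with~\eqref{eq:I}, this shows that
\begin{equation}\label{eq:tilt}
u^{k_0}\le\sqrt d,\qquad u\ge e^{1/d}.
\end{equation}

\subsection{Capped witnesses}
Let $H$ be connected, with $|H|\le M^2$. For $x\notin H$ put
$k_x=|\Gamma(x)\cap H|$, and let
$\partial H=\{x\notin H:1\le k_x\le k_0\}$. Say that a set $A'$
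\emph{supports} $H$ if
\[
\sum_{x\in A'\cap\partial H}k_x\ge s|H|.
\]
For the process started from $A'$ at threshold $r_0$, assign to each vertex
of $[A']_{r_0}\setminus A'$ a set of $r_0$ earlier active neighbors, called
its parents. Let $H(v)$ consist of $v$ and its ancestors outside $A'$. This
set is connected.

\begin{lemma}\label{lem:witness}
If $|H(v)|\le M^2$, then $A'$ supports $H(v)$. If $A'$ supports no connected
set of size between $M$ and $M^2$, then $|H(v)|<M$ for every
$v\in[A']_{r_0}\setminus A'$.
\end{lemma}
\begin{proof}
Write $H=H(v)$, let $e(H)$ count the edges inside $H$, and put
$O=\{x\notin H:k_x>k_0\}$. At most $|H|^2$ vertices have $k_x\ge2$, so
$|H\cup O|\le M^5$. The edge bound in Section~\ref{sec:tools} gives
\[
e(H)+\sum_{x\in O}k_x\le\tfrac12k_0(|H|+|O|)
\le\tfrac12k_0|H|+\tfrac12\sum_{x\in O}k_x.
\]
The left side is thus at most $k_0|H|$. There are $r_0|H|$ distinct edges
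from vertices of $H$ to their parents, and every parent lies in $H\cup A'$.
At least $s|H|$ of these edges therefore end in $A'\cap\partial H$.

If some $|H(v)|$ is at least $M$, an earliest such vertex has
$|H(v)|\le1+r_0(M-1)\le M^2$. The first assertion now proves the second.
\end{proof}

Define
\[
\Pi(H)=u^{-s|H|}\prod_{x\in\partial H}\bigl(1+e^{1/M}p(u^{k_x}-1)\bigr).
\]
By the exponential Markov inequality, $A$ supports $H$ with probability at
most $\Pi(H)$. The factors with $k_x=1$ contribute at most
\[
\exp(e^{1/M}(s-\lambda)|H|)\le\exp((s-\lambda+1)|H|).
\]
By~\eqref{eq:tilt}, the other factors contribute at most
$\exp(eM^4p\sqrt d)\le e$. This bounded factor is the cost of the shared
seeds in $\partial H$. Since $I(s)=\log d+4$, we obtain
$\Pi(H)\le e(e^3d)^{-|H|}$. For every vertex $v$ and $1\le h\le M^2$,
\begin{equation}\label{eq:Pisum}
\sum_{H\ni v,\ |H|=h}\Pi(H)\le(ed)^{h-1}e(e^3d)^{-h}=d^{-1}e^{-2h}.
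\end{equation}

\subsection{Deletion at the horizon}
List the connected sets $H$ with $M\le|H|\le M^2$ in a fixed order, and give
each one $d^3$ consecutive trials. In a trial, do nothing unless the
remaining seeds support $H$. If they do, delete each remaining seed
$x\in\partial H$ independently with probability $1-u^{-k_x}$. Let
$\mathcal Z$ be the family of nonempty sets deleted in single trials, and let
$A'=A\setminus\bigcup\mathcal Z$.

If $A'$ still supports a listed $H$, then $H$ was supported in all its
trials, and some $x\in\partial H$ survived all of them. There are at most
$4^d$ pairs $(H,x)$. By~\eqref{eq:tilt}, this event has probability at most
$4^de^{-d^2}=o(1)$.

We now verify~\eqref{eq:blocks}. Condition on $A$ and on the earlier trials,
and suppose that the current seed set $A''$ supports $H$. The next trial for
$H$ deletes exactly a given $Z\subseteq A''\cap\partial H$ with probability
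\[
\prod_{x\in A''\cap\partial H}u^{-k_x}\prod_{x\in Z}(u^{k_x}-1)
\le u^{-s|H|}\prod_{x\in Z}(u^{k_x}-1).
\]
Distinct members of $\mathcal Z$ are disjoint subsets of $A$ and come from
distinct trials. Specify those trials, multiply the conditional bounds, and
multiply by the probability that all the sets lie in $A$. Summing over the
trials gives the first inequality in~\eqref{eq:blocks}, with
\[
w(Z)=d^3\sum_{H\text{ listed}:\ Z\subseteq\partial H}
u^{-s|H|}\prod_{x\in Z}p(u^{k_x}-1).
\]
This weight is translation invariant. If $0\in\partial H$, then $H$ contains
a neighbor of $0$. So~\eqref{eq:Pisum} gives
\[
\sum_{Z\ni0}w(Z)e^{|Z|/M}
\le d^3\sum_{H\text{ listed}:\ 0\in\partial H}\Pi(H)
\le d^3\sum_{h\ge M}e^{-2h}\le e^{-M}.
\]

\subsection{The terminal set}
Whp Lemma~\ref{lem:confine} supplies a set $B$, and $A'$ supports no listed
set. Suppose that $0\in[A']_{r_0}$ on this event. By
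Lemma~\ref{lem:witness}, either $0\in A$, or $A$ supports a connected set of
size less than $M$ containing $0$. By~\eqref{eq:Pisum}, this has probability
at most $p+1/d=o(1)$.

Thus whp $[A']_{r_0}\cup B$ contains $A$ and misses $0$. Every outside vertex
has fewer than $r_0+18\log\log d$ neighbors in this set. This
proves~\eqref{eq:sparseupper}. Proposition~\ref{prop:ignite} and
Lemma~\ref{lem:sparsebarrier} now give, whp,
\[
\sigma-C\Delta\le\rho\le R+C\le\sigma+C'\Delta.
\]
Since $\rho$ and $\sigma$ are deterministic, this proves the assertions of
Theorem~\ref{thm:S} about $R$ and $\rho$. The assertion about $\tau$ is proved
in Section~\ref{sec:tree}.

\section{The dense layer}\label{sec:dense}
Assume $\lambda\ge\log^{15}d$, and take $r=\rho+1$, $m$ and $y_*$ from
Lemma~\ref{lem:densebarrier}. Fix an integer $k\ge1$ with
$2^{-k-1}\le\varepsilon$. The horizon is now a depth of $k+1$ steps. Put
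\[
\ell=\log^3d,\qquad a_h=\ell\lambda^{2^{-h-1}}\quad(0\le h\le k).
\]
For $h\ge1$ we have $a_h^2=\ell a_{h-1}$ and $a_h\le m/2$. Call an event
\emph{typical} if its failure probability is at most $e^{-c\ell}$ for a
constant $c>0$. An intersection of polynomially many typical events, with a
common constant, is typical.

\subsection{Iteration at the barrier}
Mark each vertex with probability $y_*/d$, independently of everything else.
For $D\subseteq\{1,\ldots,d\}$ and $t\ge0$ with $t+|D|\le k+1$, let
$\xi_0^D(v)$ indicate that $v$ is marked, and for $t\ge1$ define
\begin{align*}
Y_t^D(v)&=\#\{i\notin D:\ v+e_i\in A\text{ or }
\xi_{t-1}^{D\cup\{i\}}(v+e_i)=1\},\\
\xi_t^D(v)&=\ind_{\{Y_t^D(v)\ge r\}}.
\end{align*}
All pairs $(t,D)$ below satisfy $t+|D|\le k+1$.

By induction, these variables depend only on vertices within distance $t$ of
$v$ that agree with $v$ on $D$. They do not depend on whether $v$ is a seed.
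As $i$ varies, variables at $v+e_i$ whose superscript contains $i$ therefore
form a read-$(k+1)$ family. That family is independent of $A\cap\Gamma(v)$.

\begin{lemma}[One-point estimates]\label{lem:onepoint}
We have $d\,\E\xi_t^D(v)=y_*+O(\log d)$. If $t\ge1$ and $|j-r|\le m/2$, then
$\Pp(Y_t^D(v)=j)\asymp1/d$.
\end{lemma}
\begin{proof}
The case $t=0$ is the definition. For $t\ge1$, let
$N=\sum_{i\notin D}\xi_{t-1}^{D\cup\{i\}}(v+e_i)$. By induction,
$\E N=y_*+O(\log d)=O(m\log d)$. Since $m\ge\log^7d$, \eqref{eq:read} shows
that typically $|N-y_*|\le m/2$. Integrating the same tail bound gives
$\E(N-y_*)^2=O(m\log d)$.

Given $N$, the variable $Y_t^D(v)$ has the law of $N+\Bin(d-|D|-N,p)$. Its
mass at $j$ is $b(N+|D|,j+|D|)$. So~\eqref{eq:window} proves the second
assertion. On the typical event, its upper tail at $r$ is
\[
\phi_{r+|D|}(N+|D|)=\phi_r(N)+O(1/d).
\]
Insert the expansion in~\eqref{eq:window} and take expectations. The linear
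and quadratic terms each contribute $O((\log d)/d)$. The exceptional event
is negligible because $N\le d$. There are only $k+1$ induction steps, so the
constants stay bounded.
\end{proof}

\begin{lemma}[Square-root contraction]\label{lem:contract}
Let $0\le h\le k$ and $t,t'\ge h$. Then
\[
\Pp\bigl(\xi_t^D(v)\ne\xi_{t'}^{D'}(v)\bigr)=O(a_h/d).
\]
If $h\ge1$, then typically $|Y_t^D(v)-Y_{t'}^{D'}(v)|\le a_h$.
\end{lemma}
\begin{proof}
For $h=0$, use Lemma~\ref{lem:onepoint} and $y_*\le a_0$. For $h\ge1$, the
difference $Y_t^D(v)-Y_{t'}^{D'}(v)$ is within $2k$ of
\[
\sum_{i\notin D\cup D'}\ind_{\{v+e_i\notin A\}}
\bigl(\xi_{t-1}^{D\cup\{i\}}(v+e_i)-\xi_{t'-1}^{D'\cup\{i\}}(v+e_i)\bigr).
\]
The summands form a read-$(k+1)$ family. In each one the seed indicator is
independent of the other factor. The sum thus has mean $O(\log d)$, by
Lemma~\ref{lem:onepoint}. By induction, the second moments of the summands
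add up to $O(a_{h-1})$. Since $a_h^2=\ell a_{h-1}$, \eqref{eq:read} proves
the typical bound. When that bound holds, the two indicators can differ only
if $|Y_t^D(v)-r|\le a_h$. By Lemma~\ref{lem:onepoint}, this has probability
$O(a_h/d)$.
\end{proof}

Put $S=A\cup\{v:\xi_k^\emptyset(v)=1\}$. Apply Lemma~\ref{lem:contract} at
each neighbor $v+e_i$, with $D=\emptyset$ and $D'=\{i\}$. It shows that
typically
\[
|\Gamma(v)\cap S|\le Y_{k+1}^\emptyset(v)
+\#\{i:|Y_k^{\{i\}}(v+e_i)-r|\le a_k\}.
\]
The last count is a read-$(k+1)$ sum of mean $O(a_k)$. As $a_k\ge\ell$, it is
typically $O(a_k)$. One more application of Lemma~\ref{lem:contract} gives a
constant $C_1$ such that typically
\begin{equation}\label{eq:almostclosed}
|\Gamma(v)\cap S|\le Y_k^\emptyset(v)+C_1a_k.
\end{equation}

\subsection{Confinement of the exceptions}
Let $W_0$ be the set of vertices where~\eqref{eq:almostclosed} fails.
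The event $v\in W_0$ has probability at most $e^{-c\ell}$ and is determined
within distance $k+1$ of $v$. Put $n=\lceil(2k+4)\log_2d\rceil$.

If a ball of radius $n$ contains at least $d^{2k+4}$ points of $W_0$, a
greedy choice finds $d$ of them at pairwise distances greater than $2k+2$.
The events at such points are independent. The probability that any such
ball exists is therefore at most
\[
2^d\bigl(d^{n+1}e^{-c\ell}\bigr)^d=o(1).
\]
Assume there is none. Let $W_{t+1}$ be the set of vertices with at least $2n$
neighbors in $W_t$. Suppose $v\in W_n$, and let $N_t$ count the points of
$W_{n-t}$ at distance exactly $t$ from $v$. Counting edges between
consecutive spheres gives $(t+1)N_{t+1}\ge(2n-t)N_t$. Hence
$N_n\ge\binom{2n}n\ge d^{2k+4}$, a contradiction. Thus $W_n$ is empty.

Put $B=W_0\cup\cdots\cup W_{n-1}$. A vertex outside $S\cup B$ has fewer than
$2n$ neighbors in each of these $n$ sets. By~\eqref{eq:almostclosed}, it has
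fewer than $r+C_1a_k+2n^2$ neighbors in $S\cup B$.

It remains to check that $S\cup B\ne Q_d$. Whp $W_0$ has no point within
distance $n$ of $0$. Then $B$ misses $\Gamma(0)$, and~\eqref{eq:almostclosed}
holds at $0$. By Lemma~\ref{lem:onepoint} and Markov's inequality, whp
$Y_k^\emptyset(0)\le|A\cap\Gamma(0)|+o(d)\le p_0d+o(d)$. Some neighbor of $0$
is therefore outside $S\cup B$. We conclude that whp
\[
R\le r+C_1a_k+2n^2\le\rho+C\lambda^\varepsilon\log^3d.
\]
With Proposition~\ref{prop:ignite}, this proves the assertion of
Theorem~\ref{thm:D} about $R$.

\section{The tree center and critical probabilities}\label{sec:pc}
\subsection{Comparison of the two centers}\label{sec:tree}
For $z<p$ we have $\mathcal R_j(z)\le z<p$. For $z=p+(1-p)q$ with $0\le q<1$,
\[
\mathcal R_j(z)>p\quad\Longleftrightarrow\quad F_j(z)<q.
\]
If $N\sim\Bin(d-1,q)$, then $F_j(z)=\E\phi_{j+1}(N+1)$. For $j<\rho$ this is
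at least $(1+(d-1)q)/d\ge q$. Hence $\tau\ge\rho-1$.

In the sparse layer take $s$ from Lemma~\ref{lem:sparsebarrier}, and put
$u=s/\lambda$ and $q=1/(du)$. Then $dz\le\lambda(1+1/s)$. For $j\ge s+1$,
\[
F_j(z)\le u^{-j}e^{dz(u-1)}\le u^{-1}e^{1-I(s)}<q.
\]
Thus $\tau\le s+1$.

In the dense layer take $q=y_*/d$. Then $F_j(z)=\Pp(Y_1^{\{1\}}(0)\ge j)$.
By Lemma~\ref{lem:onepoint}, this equals $q+O((\log d)/d)$ at $j=\rho+1$,
and it falls by at least $c/d$ at each of the next $\lfloor m/2\rfloor$
steps. Thus $\tau\le\rho+O(\log d)$. This completes the proofs of
Theorems~\ref{thm:S} and~\ref{thm:D}.

\subsection{Proof of Corollary~\ref{cor:P}}
For real $r>0$ let $\lambda(r)=xr$, with $x$ as in the corollary. This is the
value of $\lambda$ for which $\sigma=r$. Implicit differentiation gives
\[
0<(\log\lambda)'(r)=\frac{\log(1/x)}{r(1-x)}
\le\frac{1+\log(1/x)}r\le\frac2r+\frac{\log d}{r^2}.
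\]
Suppose $r\le\log^2d$, and put $h=C(1+\sqrt{r/\log d})\log\log d$ with $C$
large. Then $h=o(r)$. Theorem~\ref{thm:S} and monotonicity in $p$ give
$\lambda(r-h)\le dp_c\le\lambda(r+h)$. Therefore
\[
\left|\log\frac{dp_c}{\lambda(r)}\right|
=O\left(\frac hr+\frac{h\log d}{r^2}\right).
\]
This is $O(\log d\log\log d/r^2)$ for $r\le\log d$, and $o(1)$ otherwise.

Suppose instead that $r\ge\log^2d$, so that $x\to1$. For
$\lambda\ge\frac12\log^2d$, the two theorems, \eqref{eq:I} and
Lemma~\ref{lem:densebarrier} give $R=(1+o(1))\lambda$ whp. Hence $p_c\sim r/d$
when $r/d$ is bounded away from one. As $p_0<1$ is arbitrary, monotonicity in
$r$ covers $r/d\to1$. Finally, $x\sim e^{-1}d^{-1/r}$ when $r\ll\log d$.
\qed

\subsection{Proof of Corollary~\ref{cor:M}}
Take $p_0=3/4$, and assume without loss of generality that
$\varepsilon<1/2$. With $h=\lceil d^\varepsilon\rceil$,
Theorem~\ref{thm:D} applied with $\varepsilon/2$ gives
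\[
\alpha(d,r-h)\le p_c(d,r)\le\alpha(d,r+h),
\]
provided both ends are $1/2+o(1)$. For~\eqref{eq:M1} it thus suffices to
show that, for $j=d/2+o(d)$,
\[
\alpha(d,j)=1/2+o(1),\qquad \alpha(d,j+1)\le\alpha(d,j)+5/d.
\]

Always $\mathcal R_j(z)\le z$. By Chebyshev's inequality,
$\mathcal R_j(z)=z-o(1)$ for fixed $z<1/2$, and $\mathcal R_j(z)<0$ on
$[1/2+\delta,1)$ for fixed $\delta>0$. This proves the first claim. It also
shows that $\mathcal R_{j+1}$ has a maximizer $z_*=1/2+o(1)$, with
$F_{j+1}(z_*)\le z_*$.

Put $f(z)=\Pp(\Bin(d-1,z)=j)$. On $[0.49,0.51]$,
\[
|(\log f)'|\le d/10,\qquad F_{j+1}'(z)=\frac{d-1-j}{1-z}f(z)\ge0.9\,d\,f(z).
\]
Integrating over $[z_*-2/d,z_*]$ gives
\[
F_{j+1}(z_*)\ge F_{j+1}(z_*-2/d)+f(z_*-2/d)=F_j(z_*-2/d).
\]
Consequently
\[
\alpha(d,j)\ge1-\frac{1-z_*+2/d}{1-F_{j+1}(z_*)}\ge\alpha(d,j+1)-5/d.
\]
This proves~\eqref{eq:M1}.

For~\eqref{eq:M2}, fix $\kappa\in\mathbb R$ and put
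\[
t=\sqrt{\log d+\kappa},\qquad p=\frac12-\frac t{2\sqrt d},\qquad
j=d/2+O(d^{1/4}).
\]
Let $\bar\Phi$ be the standard normal upper tail. For success probabilities
near $1/2$, binomial upper tails are asymptotic to normal ones at
standardized deviations $o(d^{1/6})$ \cite[Section~VII.6]{feller}. Hence,
uniformly for $0\le y\le t\sqrt d$,
\[
\phi_j(y)=(1+o(1))\bar\Phi(t-y/\sqrt d).
\]
Write $y=x\sqrt d/t$. For $y\ge1$ and bounded $x$, this gives
\begin{equation}\label{eq:ratio}
\frac{d\phi_j(y)}y=(1+o(1))\frac{e^{x-\kappa/2}}{x\sqrt{2\pi}}.
\end{equation}

Larger $y$ cannot violate the barrier condition. Indeed,
$\bar\Phi(t-x/t)\ge e^{x/2}\bar\Phi(t)$ for $0\le x\le t^2$. So
$d\phi_j(y)>y$ when $x$ lies between a sufficiently large constant and $t^2$.
For $t\sqrt d\le y\le d/3$, monotonicity gives $\phi_j(y)\ge1/2-o(1)$. For
$d/3\le y<d$, \eqref{eq:read} gives $\phi_j(y)\ge1-1/d$.

The minimum of $e^x/x$ is $e$, attained at $x=1$. By~\eqref{eq:ratio},
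$\rho\ge d/2+d^{1/4}$ if $\kappa<2-\log(2\pi)$, and $\rho\le d/2-d^{1/4}$ if
$\kappa>2-\log(2\pi)$. Apply Theorem~\ref{thm:D} with $\varepsilon=1/8$. In
the first case the majority rule activates the cube whp, and in the second
case whp it does not. Expanding $t$ proves~\eqref{eq:M2}.
\qed

\section{Nucleation and the limitation of the barrier law}\label{sec:limit}
We prove Proposition~\ref{prop:N} by growing a subcube one face at a time.
This mechanism is classical; compare the discussion of fixed thresholds in
\cite{bbm2}. We only need to make it uniform in $r$.

Let $P_r(k)$ be the probability that $Q_k$ is activated by its own seeds at
threshold $r$. Put $E_1=\lceil\log^4d\rceil$ and $E_{r+1}=8E_r^2$, so that
$8E_r=(8E_1)^{2^{r-1}}$. While $E_r\le d$ we have $4^r\le\log^2d$. We claim
that for these $r$,
\begin{equation}\label{eq:nucleate}
P_r(k)\ge2^{-E_r}\quad(k\ge0),\qquad
1-P_r(k)\le\exp(-2^{k/4^r})\quad(k\ge E_r).
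\end{equation}
For $r=1$, use $P_1(k)\ge p$ and $1-P_1(k)\le\exp(-p2^k)$.

Assume~\eqref{eq:nucleate} and $E_{r+1}\le d$. A full face gives one active
neighbor to every vertex of the opposite face. Hence
$P_{r+1}(k+1)\ge P_{r+1}(k)P_r(k)$. The product of $P_r(k)$ over $k\ge E_r$
is at least $1/2$. For every $k$, therefore,
\[
P_{r+1}(k)\ge\tfrac12\,p\,2^{-E_r^2}\ge2^{-E_{r+1}/4}.
\]
For $k\ge E_{r+1}$, split $Q_k$ into $2^{\lfloor k/2\rfloor}$ parallel
subcubes of dimension $\lceil k/2\rceil$. If one fills at threshold $r+1$ and
all fill at threshold $r$, then $Q_k$ fills at threshold $r+1$. Thus
\[
1-P_{r+1}(k)\le\exp(-2^{k/4-1})+2^{k/2}\exp(-2^{2k/4^{r+1}})
\le\exp(-2^{k/4^{r+1}}),
\]
where the last step uses $k/4^{r+1}\ge\sqrt k$. This
proves~\eqref{eq:nucleate}. The largest $r$ with $E_r\le d$ is
$(1-o(1))\log_2\log d$. Taking $k=d$ proves the proposition.
\qed

\section{Theorem and lemma matrix}
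\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Result & Range & Dependencies proved here\\
\midrule
Ignition & $p\le p_0$ & Affine response bound~\eqref{eq:affine}; geodesic exploration\\
S & $dp\le\log^{15}d$ & Ignition; Lemmas~\ref{lem:sparsebarrier},
\ref{lem:volume}, \ref{lem:confine}, \ref{lem:witness}; deletion\\
D & $dp\ge\log^{15}d$ & Ignition; Lemmas~\ref{lem:densebarrier},
\ref{lem:onepoint}, \ref{lem:contract}; sphere count\\
P & $\log\log d\ll r\le d$ & S and D; inversion of $\sigma$\\
M & $r=\lceil d/2\rceil$ & D; increments of $\alpha$; \eqref{eq:ratio}\\
N & $p\ge d^{-a}$ & Face growth~\eqref{eq:nucleate}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
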